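\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm.main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fraisse}{Fra{\"{i}}ss{\'{e}}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\!\restriction\!}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title[Indivisibility without forcing]{\Fraisse\ structures with SDAP$^+$: Indivisibility without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulson, Dobrinen, and Patel used forcing and the Erd\H{o}s--Rado Theorem to show that \Fraisse\ structures with SDAP$^+$, in finite relational languages of any arity, are indivisible. We give a short elementary proof. Either a copy avoiding one color can be chosen a vertex at a time, or that color fills the set of realizations of some $1$-type. In the second case, one application of the Extension Property, which is part of the definition of SDAP$^+$, gives a copy in which the other color occurs only finitely often.
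\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first question in the Ramsey theory of an infinite structure is whether it satisfies the pigeonhole principle. A \Fraisse\ structure $\bK$ is \emph{indivisible} if, whenever the copies of a one-element substructure are colored with finitely many colors, there is a subcopy of $\bK$ in which they all have the same color. In other words, one-element substructures have big Ramsey degree one.

For the rationals and the Rado graph this is easy, and the reason has long been understood. Following Sauer \cite{Sauer}, call the set of realizations of a non-trivial quantifier-free $1$-type over a finite set a \emph{typeset}.

\begin{thm}[Classical]\label{thm.classical}
A \Fraisse\ structure is indivisible if each of its typesets contains a copy of the whole structure.
\end{thm}

Versions of this criterion appear in Sauer's appendix to \cite[A.4.9]{Fraisse}, in Guingona and Parnes \cite[Lemma 3.15]{GP}, and in Sullivan and Winkel \cite[Section 2.2]{SW}, who call its hypothesis \emph{local replicability}. For the Rado graph, see Cameron \cite{Cameron}. When the hypothesis fails, indivisibility can be much harder to prove, as for the Henson graphs \cite{KR,ES89}.

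In \cite{CDPI}, Coulson, Dobrinen, and Patel introduced the property SDAP$^+$. It consists of an amalgamation property, SDAP, and two conditions on trees of $1$-types, the Diagonal Coding Tree Property and the Extension Property. The main theorem of that paper is the following.

\begin{thm}[Coulson--Dobrinen--Patel {\cite[Theorem 1.2]{CDPI}}]\label{thm.main}
Every \Fraisse\ structure with SDAP$^+$ in a finite relational language, with no restriction on the arities, is indivisible.
\end{thm}

Their proof goes through the Level Set Ramsey Theorem \cite[Theorem 5.4]{CDPI}. That theorem is proved by forcing many branches through a coding tree, homogenizing the conditions with the Erd\H{o}s--Rado Theorem, and then building a subtree level by level.

We show that Theorem \ref{thm.main} belongs among the easy cases. The Extension Property allows the first splitting node above a root of the coding tree to be moved to any later splitting node above that root. Moving it carries along all but finitely many coding nodes above the root, and so places almost all vertices of a given unary type inside any prescribed typeset of that unary type. This is Lemma \ref{lem.local}, and it is enough for the argument behind Theorem \ref{thm.classical}. That argument is not ours. The new step, to our knowledge, is Lemma \ref{lem.local}.

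The whole proof consists of Lemmas \ref{lem.infinite}, \ref{lem.dense}, and \ref{lem.local} and the short deduction following them. It uses no Ramsey theorem, and it takes only definitions from \cite{CDPI}. These are recalled in Sections \ref{sec.fraisse} and \ref{sec.trees}. In Section \ref{sec.SFAP} we show that for classes with the Substructure Free Amalgamation Property and their ordered expansions, a principal source of examples in \cite{CDPI}, the trees can be dispensed with as well.

\section{Typesets and amalgamation properties}\label{sec.fraisse}

\subsection{\Fraisse\ structures and typesets}

Languages are finite and relational. As in \cite{CDPI}, relations hold only of tuples of distinct vertices. A \emph{\Fraisse\ structure} is a countably infinite structure in which every isomorphism between finite substructures extends to an automorphism. Its \emph{age} is the class of finite structures embedding into it, in which we include the empty structure. We often identify a set of vertices with the substructure it induces.

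Types are complete quantifier-free $1$-types. The \emph{unary type} of a vertex is its type over the empty set, and a vertex of unary type $\gamma$ is a \emph{$\gamma$-vertex}. The copies of a one-element substructure are exactly the $\gamma$-vertices for some $\gamma$, so indivisibility takes the following form.

\begin{defn}[Indivisibility]
A \Fraisse\ structure $\bK$ is \emph{indivisible} if for each unary type $\gamma$ and each finite coloring of the $\gamma$-vertices, there is a subcopy of $\bK$ whose $\gamma$-vertices all have one color.
\end{defn}

\begin{defn}[Typesets and density]
Let $\bJ$ be a \Fraisse\ structure. For finite $F\subseteq\bJ$ and $v\in\bJ\setminus F$, the \emph{typeset of $v$ over $F$} is
\[
\{w\in\bJ\setminus F:\tp(w/F)=\tp(v/F)\}.
\]
A subset of $\bJ$ is \emph{dense} if it meets every typeset of $\bJ$.
\end{defn}

The next two lemmas are standard. The second is a form of what Sauer calls the Pouzet Lemma \cite[Lemma 1.1]{Sauer}.

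\begin{lem}\label{lem.infinite}
If the age of $\bJ$ has disjoint amalgamation, then every typeset of $\bJ$ is infinite. Hence every cofinite subset of $\bJ$ is dense.
\end{lem}

\begin{proof}
Given $F$, $v$, and $m<\omega$, amalgamate $m$ copies of $F\cup\{v\}$ disjointly over $F$. By ultrahomogeneity, the amalgam has an embedding into $\bJ$ fixing $F$ pointwise. This gives $m$ members of the typeset of $v$ over $F$.
\end{proof}

\begin{lem}\label{lem.dense}
Every dense subset $X$ of a \Fraisse\ structure $\bJ$ contains a copy of $\bJ$.
\end{lem}

\begin{proof}
Enumerate $\bJ$ as $\langle w_n:n<\omega\rangle$. Suppose $e$ embeds $\{w_i:i<n\}$ into $X$, with range $F$. Extend $e$ to an automorphism $g$ of $\bJ$, and let $e(w_n)$ be a member of $X$ in the typeset of $g(w_n)$ over $F$. Then $e$ remains an embedding. In the limit, it embeds $\bJ$ into $X$.
\end{proof}

\subsection{The Substructure Disjoint Amalgamation Property}

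\begin{defn}[SDAP, {\cite[Definition 2.5]{CDPI}}]
A \Fraisse\ class $\cK$ has \emph{SDAP} if it has disjoint amalgamation and each $C=A\cup\{v,w\}$ in $\cK$ has an extension $A'\cup\{v,w\}$ in $\cK$, with $A'\supseteq A$ and $v,w\notin A'$, satisfying the following. For every $B\supseteq A'$ in $\cK$, any two types over $B$ extending $\tp(v/A')$ and $\tp(w/A')$ are realized in a common member of $\cK$ by vertices $v',w'$ such that $A\cup\{v',w'\}\cong C$.
\end{defn}

Only the disjoint amalgamation clause of this definition will be used.

\section{Coding trees and SDAP$^+$}\label{sec.trees}

Throughout, $\bK$ is a \Fraisse\ structure with vertices $\langle v_n:n<\omega\rangle$, and $\bK_n$ is the substructure on $\{v_i:i<n\}$.

\subsection{Coding trees of $1$-types}

The nodes of length $n+1$ in the tree $\bS$ are the types $\tp(v_m/\bK_n)$ for $m\ge n$. Nodes are ordered by inclusion, and the length of $t$ is written $|t|$. The \emph{coding node} $c_n=\tp(v_n/\bK_n)$ \emph{represents} the vertex $v_n$. The tree $\bU$ is defined in the same way, except that unary relations are omitted from the nodes and each $c_n$ is labeled with the unary type of $v_n$ \cite[Definitions 3.1 and 4.1]{CDPI}.

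The \emph{root} of a node is its initial segment of length one. Thus $\bS$ has one root for each unary type, and $\bU$ has a single root. The following is immediate from the definitions.

\begin{fact}\label{fact.cone}
Suppose $v_m$ and $v_n$ have the same unary type. Then, in either tree, $c_m$ and $c_n$ have the same root. If moreover $c_m\supseteq c_n$, then $\tp(v_m/\bK_n)=\tp(v_n/\bK_n)$.
\end{fact}

The \emph{meet} of two nodes with the same root is their longest common initial segment. Given a set $T$ of nodes, a meet of two incomparable members of $T$ is a \emph{splitting node} of $T$. The set $T$ is a \emph{subtree} if it is closed under meets and under restriction to the lengths of its coding nodes and splitting nodes. We write $\bK\re T$ for the substructure on the vertices represented by the coding nodes in $T$.

A subtree is \emph{diagonal} if its splitting nodes have degree two, no level has two splitting nodes, and no level has both a splitting node and a coding node. It is \emph{perfect} if each of its nodes has two incomparable extensions in it. A \emph{diagonal coding subtree} is a diagonal subtree $T$ with $\bK\re T\cong\bK$ that satisfies two further conditions \cite[Definition 4.5]{CDPI}, which we shall not need.

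\begin{defn}[Diagonal Coding Tree Property, {\cite[Definition 4.7]{CDPI}}]
This property holds if, for every enumeration of $\bK$, one of $\bS$ and $\bU$ has a perfect diagonal coding subtree.
\end{defn}

We fix such a subtree and call it $\bT$.

\subsection{Similarity}

Let $A$ be a subtree, $c_n$ a coding node in $A$, and $t$ a longer node. The \emph{passing type} of $t$ at $c_n$ over $A$ consists of the formulas in $t$ that mention $v_n$ and whose other parameters are vertices of $\bK\re A$ enumerated before $v_n$.

\begin{defn}[Similarity, {\cite[Definition 3.15]{CDPI}}]
A \emph{similarity map} between subtrees $A$ and $A'$ is a bijection that
\begin{enumerate}
\item preserves inclusion, meets, relative lengths, and the lexicographic order;
\item takes the $i$-th coding node of $A$ to the $i$-th coding node of $A'$, preserving the unary type of the vertex represented; and
\item preserves passing types at coding nodes, with parameters matched as in (2).
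\end{enumerate}
We then call $A'$ a \emph{similarity copy} of $A$.
\end{defn}

\begin{fact}\label{fact.sim}
A similarity map from $A$ to $A'$ induces an isomorphism from $\bK\re A$ to $\bK\re A'$.
\end{fact}

\begin{proof}
Unary relations are preserved by (2). Whether a relation holds of a longer tuple is recorded in the passing type of $c_m$ at $c_n$, where $v_m$ and $v_n$ are the last and next-to-last of its entries in the enumeration. So the other relations are preserved by (3).
\end{proof}

Two finite subtrees of $\bT$ are \emph{$+$-similar} if they are similar and their top levels also match in the following sense \cite[Definition 4.13]{CDPI}. A splitting node of $\bT$ on the top level must be sent to a splitting node of $\bT$. If the top level has a coding node, then the immediate successors of corresponding top nodes must have corresponding passing types at it. In particular, every finite subtree is $+$-similar to itself.

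\subsection{The Extension Property}

Write $r_k(A)$ for the first $k$ levels of a subtree $A$. For a finite subtree $B\subseteq\bT$, write $\max(B)$ for its top level and $\max(B)^+$ for the set of one-step extensions of members of $\max(B)$ that are initial segments of nodes of $\bT$. When $B$ is empty, $\max(B)^+$ is the set of roots.

\begin{defn}[Extension Property, {\cite[Definition 4.15]{CDPI}}]\label{defn.EP}
The \emph{Extension Property} (EP) requires the following of every similarity copy $T\subseteq\bT$ of $\bT$ and every finite or infinite subtree $A\subseteq T$.

Suppose the top level of $r_{k+1}(A)$ contains a splitting node $u$, and $B\subseteq T$ is $+$-similar to $r_k(A)$. Let $s$ be the member of $\max(B)^+$ that corresponds to the initial segment of $u$ in $\max(r_k(A))^+$. Then for every splitting node $s^*\supseteq s$ of $T$, the remaining members of $\max(B)^+$ have extensions of length $|s^*|$ that, together with $B$ and $s^*$, form a tree which is $+$-similar to $r_{k+1}(A)$ and end-extends in $T$ to a similarity copy of $A$.
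\end{defn}

The conclusion of EP thus provides a similarity map $f$ from $A$ onto a subtree of $T$. Since $f$ preserves levels and splitting nodes, and $s^*$ is the only splitting node on its level, $f(u)=s^*$.

\begin{defn}[SDAP$^+$, {\cite[Definition 4.18]{CDPI}}]
$\bK$ has \emph{SDAP$^+$} if its age has SDAP, and $\bK$ has the Diagonal Coding Tree Property and the Extension Property.
\end{defn}

\section{Indivisibility via the Extension Property}\label{sec.proof}

Assume that $\bK$ has SDAP$^+$, and let $\bJ=\bK\re\bT$. Recall that $\bJ\cong\bK$.

\begin{lem}[Localization]\label{lem.local}
Let $P$ be a typeset of $\bJ$, and let $\gamma$ be the unary type of its members. Then $\bJ$ contains a copy of $\bK$ all but finitely many of whose $\gamma$-vertices lie in $P$.
\end{lem}

\begin{proof}
Say $P$ is a typeset over $F$. Since $P$ is infinite by Lemma \ref{lem.infinite}, we may choose $v_n\in P$ with $F\subseteq\bK_n$. Then $c_n\in\bT$, and as $\bT$ is perfect, it has a splitting node $s^*\supseteq c_n$.

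Let $u$ be the shortest splitting node of $\bT$ with the same root as $c_n$. Every node of $\bT$ with that root and with length at least $|u|$ extends $u$, for otherwise its meet with $u$ would be a shorter splitting node. In particular $s^*\supseteq u$. Likewise, by Fact \ref{fact.cone}, all but finitely many of the coding nodes of $\bT$ representing $\gamma$-vertices extend $u$.

Take $k$ such that $u$ lies on the top level of $r_{k+1}(\bT)$, and apply EP with $A=T=\bT$ and $B=r_k(\bT)$. For this $B$, the node $s$ is an initial segment of $u$, so $s\subseteq s^*$ as required. We obtain a similarity map $f$ from $\bT$ onto a subtree $S\subseteq\bT$ with $f(u)=s^*$. By Fact \ref{fact.sim}, $\bK\re S$ is a copy of $\bK$ inside $\bJ$.

Each $\gamma$-vertex $v_m$ of $\bK\re S$ has $c_m=f(c)$ for a coding node $c\in\bT$ representing a $\gamma$-vertex. With finitely many exceptions $c\supseteq u$, and then
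\[
c_m=f(c)\supseteq f(u)=s^*\supseteq c_n .
\]
By Fact \ref{fact.cone}, such a vertex $v_m$ has the same type over $F$ as $v_n$, so it lies in $P$.
\end{proof}

\begin{mainthm}
Every \Fraisse\ structure with SDAP$^+$ in a finite relational language, with no restriction on the arities, is indivisible.
\end{mainthm}

\begin{proof}
By induction on the number of colors, it suffices to treat two. Color the $\gamma$-vertices red and blue, and leave the other vertices uncolored.

If the vertices of $\bJ$ that are not blue form a dense subset of $\bJ$, then Lemma \ref{lem.dense} gives a copy of $\bK$ with no blue vertex.

Otherwise, some typeset of $\bJ$ is entirely blue. By Lemma \ref{lem.local}, there is a copy $\bJ'$ of $\bK$ with only finitely many red vertices. The remaining vertices of $\bJ'$ are dense in $\bJ'$ by Lemma \ref{lem.infinite}, so Lemma \ref{lem.dense} gives a copy of $\bK$ with no red vertex.
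\end{proof}

\begin{rem}
The proof of Lemma \ref{lem.local} may apply EP with $k=0$. Empty initial segments are allowed in \cite[Section 5]{CDPI}, but the lemma also follows from the instances of EP with $k\ge1$.

Indeed, suppose $u$ lies on the lowest level of $\bT$. Form a subtree $A$ by deleting from $\bT$ the levels of the coding nodes that are shorter than the second splitting node. The first two levels of $A$ then contain splitting nodes, and $r_1(A)$ consists of $u$ and one node above each other root. Let $B$ consist of $s^*$ and one node of $\bT$ of length $|s^*|$ above each other root. Neither $r_1(A)$ nor $B$ has a coding node, and the lexicographic order on each is determined by the roots, so they are $+$-similar.

Apply EP to $A$ and $B$ with $k=1$, using any splitting node above the relevant member of $\max(B)^+$. One exists because $\bT$ is perfect. This gives a similarity map $f$ from $A$ into $\bT$ with $f(u)=s^*$. As before, all but finitely many $\gamma$-vertices of $\bK\re f[A]$ lie in $P$. Finally, $\bK\re f[A]$ is isomorphic to the cofinite substructure $\bK\re A$ of $\bJ$, so it contains a copy of $\bK$ by Lemmas \ref{lem.infinite} and \ref{lem.dense}.
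\end{rem}

\begin{rem}
Some hypothesis beyond SDAP has to be used. An equivalence relation with two infinite classes has SDAP, as one sees by letting $A'$ meet both classes. Coloring its vertices by their class shows that it is not indivisible.
\end{rem}

\section{SFAP classes without coding trees}\label{sec.SFAP}

To apply Theorem \ref{thm.main} to a particular class, one must first construct a diagonal coding tree and verify EP. For the following classes this is done in \cite[Section 4]{CDPI}, but the conclusion of Lemma \ref{lem.local} can be checked directly.

\begin{defn}[SFAP, {\cite[Definition 2.3]{CDPI}}]
A free amalgamation class $\cK$ has the \emph{Substructure Free Amalgamation Property} if the following holds. Let $A\subseteq B$, and let $w,w'\notin B$ be distinct. Given members of $\cK$ on the sets $B\cup\{w\}$, $B\cup\{w'\}$, and $A\cup\{w,w'\}$ that agree on their intersections, their union, with no further relations, is in $\cK$.
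\end{defn}

The next proof is a variant of known arguments. For a single unary type, disjoint $3$-amalgamation implies the hypothesis of Theorem \ref{thm.classical}; see \cite[Section 2.2]{GPS}, which also mentions stronger results of Patel, and \cite{AKM}. For hypergraphs, compare \cite{ES94}.

\begin{prop}
Let $\cK$ have SFAP, and let $\bK$ be the \Fraisse\ limit either of $\cK$ or of the class of all linearly ordered expansions of members of $\cK$. For each typeset $P$ of $\gamma$-vertices, $\bK$ has a subcopy whose $\gamma$-vertices all lie in $P$. Hence $\bK$ is indivisible.
\end{prop}

\begin{proof}
Let $P$ be the typeset of $v$ over $F$, and let $\bK'$ be a copy of $\bK$ disjoint from $F$. Ignoring the order for now, define a structure $\bM$ on $F\cup\bK'$ as follows. Keep the relations within $F$ and within $\bK'$, relate each $\gamma$-vertex of $\bK'$ to $F$ exactly as $v$ is related to $F$, and add nothing else.

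We show by induction on $|X|$ that $F\cup X\in\cK$ for each finite $X\subseteq\bK'$. If $|X|\le1$, then $F\cup X$ is either a copy of $F\cup\{v\}$ or the free amalgam of $F$ and $X$. Otherwise, write $X=A\cup\{w,w'\}$ with $|A|=|X|-2$, and let $B=F\cup A$. The structures $B\cup\{w\}$ and $B\cup\{w'\}$ are in $\cK$ by induction, and $X\in\cK$. Every related tuple of $F\cup X$ containing both $w$ and $w'$ lies within $X$. So $F\cup X$ is the union of these three structures, and SFAP applies.

In the ordered case, order $\bM$ by keeping the orders on $F$ and $\bK'$ and placing all of $\bK'$ in the cut of $F$ occupied by $v$.

In both cases, every finite substructure of $\bM$ is in the age of $\bK$. By ultrahomogeneity, the identity on $F$ extends, one vertex at a time, to an embedding of $\bM$ into $\bK$. The image of $\bK'$ is the required subcopy. Indivisibility now follows as in the proof of Theorem \ref{thm.main}, with $\bJ=\bK$.
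\end{proof}

\section{Conclusion}

The proof of Theorem \ref{thm.main} used only disjoint amalgamation, a perfect diagonal subtree representing $\bK$, and one instance of the Extension Property.

It also gives more than indivisibility. Suppose $\bK$ has SDAP$^+$ and a single unary type. By Lemmas \ref{lem.local}, \ref{lem.infinite}, and \ref{lem.dense}, every typeset contains a copy of $\bK$, so $\bK$ is locally replicable. Sullivan and Winkel \cite[Section 2.2]{SW} proved that a locally replicable relational \Fraisse\ structure has, for every coloring of its vertices with countably many colors, a subcopy on which the coloring is constant or injective. Thus $\bK$ has this canonical partition property as well.

We have not reproved the Level Set Ramsey Theorem, on which the big Ramsey degree results of \cite{CDPII} are based. Nor have we treated the labeled variant LSDAP$^+$, which is not part of Theorem \ref{thm.main} and whose indivisibility is obtained in \cite{CDPII}.

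\end{document}
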